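\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}

\title[Uniform Growth and Semigroup Identities]{Uniform Growth and Semigroup Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\keywords{identities, varieties, polynomial growth, tropical matrices, collapsing semigroups}

\begin{abstract}
Tropical matrix semigroups and plactic monoids of finite rank have uniform polynomial growth: the number of products of length at most $N$ in $k$ elements is bounded by a polynomial in $N$ which does not depend on the elements chosen. We prove that this property does not force a semigroup identity. We construct a two-generated residually finite monoid in which any $k$ elements have at most $(8kN)^{16k}$ such products, but which generates the variety of all semigroups. The degree $16k$ is optimal up to a constant factor, as we show that uniform growth of degree less than $2k-2$, for a single $k$, does force an identity.
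\end{abstract}

\maketitle

\par Semigroups of tropical matrices contain the bicyclic monoid and the plactic monoids of finite rank, and yet they satisfy non-trivial semigroup identities. The search for these identities was guided by growth. D'Alessandro and Pasku showed that finitely generated semigroups of tropical matrices have polynomial growth \cite{dAP}, and by Gromov's theorem \cite{Gro} a group of polynomial growth is virtually nilpotent, so satisfies a semigroup identity. Grigorchuk extended Gromov's theorem to cancellative semigroups \cite{Gri}. This motivation is discussed in \cite{DJK,Izh,IMer}.

\par Identities were found in dimension 2 by Izhakian and Margolis \cite{IMar}, for the upper triangular semigroups $UT_n(\T)$ by Izhakian \cite{Izh} and Okni\'nski \cite{Okn}, for $M_3(\T)$ by Shitov \cite{Shi}, and for every full matrix semigroup $M_n(\T)$ by Izhakian and Merlet \cite{IMer}. Johnson and Kambites obtained identities for the plactic monoids $\Pb_n$ by representing them tropically \cite{JK}, and Aird separated the varieties generated by the $UT_n(\T)$ and by the $\Pb_n$ \cite{Aird,Aird2}. None of these proofs uses growth, and Shneerson showed that a finitely generated semigroup of polynomial growth need not satisfy any identity \cite{Shn}.

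\par However, an identity is a statement about all choices of elements at once, whereas ordinary growth concerns one generating set at a time. A semigroup of polynomial growth can contain, for every $N$, two elements which satisfy no relation of length at most $N$. The growth condition which matches the notion of an identity is the uniform one, where a single polynomial bounds the growth of all $k$-element subsets. Both $M_n(\T)$ and $\Pb_n$ satisfy it. If uniform polynomial growth implied an identity, we would have a version of Gromov's theorem for all semigroups, with the existence theorems above as special cases. To our knowledge it has not been decided whether this implication holds.

\par In this paper we show that it does not. We construct an explicit two-generated residually finite monoid $\cS$ which satisfies no semigroup identity, although any $k$ of its elements have at most $(8kN)^{16k}$ products of length at most $N$. In the other direction, we prove that every semigroup without identities has uniform growth of degree at least $2k-2$ on $k$ elements. The least degree compatible with having no identity is therefore of order $k$. We do not determine the exact constant, and our results give no new bound on the length of the identities of $M_n(\T)$.

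\par The monoid $\cS$ is also collapsing. Semple and Shalev proved that a finitely generated residually finite collapsing group is virtually nilpotent \cite{SS}, and Jespers, Riley and Shahada proved that a unital algebra over an infinite field satisfies a multiplicative identity if its multiplicative semigroup is collapsing \cite{JRS}. Our example shows that, for monoids, no identity follows even if collapsing is strengthened to uniform polynomial growth.

\par The paper has five sections. Section 1 fixes notation, and Section 2 estimates the uniform growth of tropical matrices. In Section 3 we define $\cS$ and show that it satisfies no identity, and in Section 4 we bound its growth. Section 5 contains the converse result.

\section{Preliminaries}
Throughout, $\Sigma = \{a,b\}$. We write $\Sigma^*$ and $\Sigma^+$ for the free monoid and free semigroup on $\Sigma$, and $l(w)$ for the length of a word $w$. A \emph{run} of $w$ is a maximal non-empty block of consecutive equal letters. We call $w$ \emph{flat} if it has at most one run, so the empty word is flat. If a prefix of $w$ is not flat, then it has the same first run as $w$, and similarly for suffixes and last runs.

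\par A \emph{semigroup identity} $u=v$ consists of two distinct non-empty words. A semigroup $S$ \emph{satisfies} it if $u$ and $v$ take the same value under every substitution of elements of $S$ for the letters. Every finitely generated free semigroup embeds in $\Sigma^+$, so a semigroup which satisfies an identity satisfies one over $\Sigma$. For $w \in \Sigma^+$ and $x,y \in S$, we write $w(x,y)$ for the value of $w$ under $a \mapsto x$, $b \mapsto y$.

\par For $k,N \in \N$, let $\gamma_S(k,N)$ be the largest size of
\[ X \cup X^2 \cup \dots \cup X^N \]
as $X$ ranges over the subsets of $S$ with at most $k$ elements, and put
\[ d_S(k) = \limsup_{N \to \infty} \frac{\log \gamma_S(k,N)}{\log N}. \]
We say that $S$ has \emph{uniform polynomial growth} if $d_S(k)$ is finite for every $k$. The function $\gamma_S$ cannot increase on passing to a subsemigroup or a quotient. The semigroup $S$ is \emph{$n$-collapsing} if for all $x_1,\dots,x_n \in S$ there are distinct maps $f,g \colon \{1,\dots,n\} \to \{1,\dots,n\}$ with $x_{f(1)} \cdots x_{f(n)} = x_{g(1)} \cdots x_{g(n)}$.

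\par We write $\T$ for the semiring $\R \cup \{-\infty\}$ with maximum as its addition and ordinary addition as its multiplication. The multiplicative semigroup of $n$ by $n$ matrices over $\T$ is denoted $M_n(\T)$, and $UT_n(\T)$ consists of those whose entries below the diagonal are $-\infty$.

\section{Tropical Matrix Semigroups}
We first record that tropical matrices have uniform polynomial growth, of degree linear in $k$. The upper bound is the usual count of path weights behind polynomial growth (compare \cite{dAP}).

\begin{lem} \label{tropical}
For all $k,n,N \in \N$ we have $\gamma_{M_n(\T)}(k,N) \leq (N+2)^{kn^4}$. If $k,n \geq 2$, then $d_{UT_n(\T)}(k) \geq n(k-1)$.
\end{lem}
\begin{proof}
Any $k$ matrices have $kn^2$ entries between them. An entry of a product of at most $N$ of these matrices is either $-\infty$ or a sum in which each of those entries is used between $0$ and $N$ times. So it takes at most $(N+1)^{kn^2}+1 \leq (N+2)^{kn^2}$ values, which gives the upper bound.

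\par For the lower bound, let $A$ be a diagonal matrix whose diagonal entries $\lambda_1,\dots,\lambda_n \in \R$ are linearly independent over the rationals. Let $B$ have $B_{i,i+1} = 0$ for $1 \leq i < n$ and all other entries $-\infty$. Then
\[ (A^{e_1}BA^{e_2}B \cdots BA^{e_n})_{1,n} = e_1\lambda_1 + \dots + e_n\lambda_n, \]
so different choices of exponents give different matrices. Let $q \geq 2$. By writing the exponents in base $q$, we see that each of these matrices with $0 \leq e_1,\dots,e_n < q^{k-1}$ is a product of at most $nkq$ factors taken from $B,A,A^q,\dots,A^{q^{k-2}}$. Hence $\gamma_{UT_n(\T)}(k,nkq) \geq q^{n(k-1)}$.
\end{proof}

Since $\Pb_n$ embeds in a tropical matrix semigroup \cite{JK}, it also has uniform polynomial growth.

\par The simplest semigroups of polynomial growth without identities are obtained by setting most words equal to zero. This method cannot give uniform polynomial growth.

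\begin{example}
Let $S$ be a Rees quotient of a free semigroup with $\gamma_S(2,N) < 2^N$ for some $N$, and let $w \in \Sigma^+$ have every word of length $N$ as a factor. Let $x,y \in S$ be non-zero, so that they are words. If they do not commute as words, then distinct products in $x$ and $y$ are distinct words. Two products of length $N$ coincide in $S$, so they are zero, and $w(x,y) = 0$. It follows that $S$ satisfies $wab = wba$.
\end{example}

\section{A Monoid without Identities}
In this section we repeatedly shorten a word by keeping only the letters which follow a chosen marker. We then identify two words if, at every stage, they begin and end in the same way. Passing to shorter and shorter words by local rules is familiar from derived sequences \cite{Dur} and from recompression \cite{Jez}. Locating the first difference between two words by the factor which precedes it is an idea from Robson's work on separating words \cite{Rob}.

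\par A \emph{marker} is a word $z = cd^m$, where $\{c,d\} = \Sigma$ and $m \geq 1$. For $w \in \Sigma^*$, let $\partial_z(w)$ be the word obtained by keeping those letters of $w$ which are immediately preceded by an occurrence of $z$. Thus the letters of $\partial_z(w)$ correspond, in order, to the occurrences of $za$ and $zb$ in $w$. We call these the \emph{marked occurrences}.

\par A \emph{gap} of $w$ is a position between two adjacent letters. A marked occurrence spans $l(z) \geq 2$ consecutive gaps. Two occurrences of $z$ cannot overlap, so different marked occurrences span disjoint sets of gaps. In particular,
\begin{equation} \label{shrink}
l(\partial_z(w)) \leq \frac{l(w)-1}{l(z)} \quad \text{for all } w \in \Sigma^+.
\end{equation}
If $w$ is flat, then $\partial_z(w)$ is empty.

\par For a flat word $r$, let $\overline{r}$ be its prefix of length $\min(l(r),l(z))$. We define the \emph{boundary} of $w$ with respect to $z$ to be
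\[ \beta_z(w) =
\begin{cases}
\overline{w} &\text{if } w \text{ is flat,} \\
(\overline{r},\overline{s}) &\text{if } w \text{ is not flat and has first run } r \text{ and last run } s.
\end{cases} \]
Note that $\beta_z(w)$ records whether $w$ is flat.

\begin{example}
If $z = ab^2$ and $w = b^5ab^2abab^3a^2$, then $\partial_z(w) = ab$ and $\beta_z(w) = (b^3,a^2)$.
\end{example}

\begin{lem} \label{product}
Let $z$ be a marker and $x,y \in \Sigma^*$. Then $\partial_z(xy) = \partial_z(x)\,J\,\partial_z(y)$ for a word $J$ of length at most $1$. Both $J$ and $\beta_z(xy)$ are determined by $\beta_z(x)$ and $\beta_z(y)$.
\end{lem}
\begin{proof}
The runs of $xy$ are those of $x$ followed by those of $y$, except that the last run of $x$ merges with the first run of $y$ when they use the same letter. The truncated length of a merged run depends only on the truncated lengths of its parts. Hence $\beta_z(xy)$ is determined by $\beta_z(x)$ and $\beta_z(y)$.

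\par Write $z = cd^m$. A marked occurrence of $ze$, with $e \in \Sigma$, meets both $x$ and $y$ exactly when there is $0 \leq i \leq m$ such that $x$ ends in $cd^i$ and $y$ begins with $d^{m-i}e$. There is at most one such $i$. We take $J = e$ if there is one, and $J$ empty otherwise.

\par The word $x$ ends in $c$ if and only if its last run is a power of $c$. For $1 \leq i \leq m$, it ends in $cd^i$ if and only if it is not flat and its last run is $d^i$. If $i = m$, then $e$ is the first letter of $y$, when $y$ is non-empty. If $i < m$, then $y$ begins with $d^{m-i}d$ if and only if its first run is a power of $d$ of length greater than $m-i$, and it begins with $d^{m-i}c$ if and only if it is not flat and its first run is $d^{m-i}$. Since runs are truncated at length $m+1$, all these conditions can be read from the boundaries.
\end{proof}

There are countably many finite sequences of markers. By concatenating them, we obtain an infinite sequence of markers
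\[ z_0,z_1,z_2,\dots \]
which contains every finite sequence of markers as a block of consecutive terms. We fix this sequence, and write $\partial_j$ and $\beta_j$ for $\partial_{z_j}$ and $\beta_{z_j}$. For $w \in \Sigma^*$, put
\[ w^{(0)} = w, \qquad w^{(j+1)} = \partial_j(w^{(j)}). \]

\par For $0 \leq j \leq h$ we define a relation $\sim_{j,h}$ on $\Sigma^*$. The relation $\sim_{h,h}$ is universal, and for $j < h$,
\[ u \sim_{j,h} v \iff \beta_j(u) = \beta_j(v) \text{ and } \partial_j(u) \sim_{j+1,h} \partial_j(v). \]
By Lemma~\ref{product} and downward induction on $j$, each $\sim_{j,h}$ is a congruence. It has finite index, since each $\beta_j$ takes finitely many values. Let $\sim_j$ be the intersection of the congruences $\sim_{j,h}$ over all $h \geq j$. Then
\begin{equation} \label{recursion}
u \sim_j v \iff \beta_j(u) = \beta_j(v) \text{ and } \partial_j(u) \sim_{j+1} \partial_j(v),
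\end{equation}
and for every $i \geq 0$,
\begin{equation} \label{levels}
u^{(i)} \sim_i v^{(i)} \iff \beta_j(u^{(j)}) = \beta_j(v^{(j)}) \text{ for all } j \geq i.
\end{equation}
We define
\[ \cS = \Sigma^*/{\sim_0}. \]

\begin{thm} \label{noidentity}
The monoid $\cS$ is two-generated and residually finite, and it satisfies no semigroup identity.
\end{thm}
\begin{proof}
The first two statements hold because $\sim_0$ is an intersection of congruences of finite index on $\Sigma^*$.

\par Suppose that $\cS$ satisfies an identity $u = v$ over $\Sigma$. If one side is a prefix of the other, we can append the same letter to both sides so that this is no longer the case. So we may assume that $u = pau'$ and $v = pbv'$ for some $p,u',v' \in \Sigma^*$.

\par We show by induction on $l(p)$ that there are markers $y_0,\dots,y_t$, with $t \geq 0$, such that
\begin{equation} \label{separate}
\beta_{y_t}\partial_{y_{t-1}} \cdots \partial_{y_0}(u) \neq \beta_{y_t}\partial_{y_{t-1}} \cdots \partial_{y_0}(v).
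\end{equation}
If $p$ is flat, then $u$ and $v$ have different first runs. We take $t = 0$ and let $y_0$ be any marker longer than both $u$ and $v$. If $p$ is not flat, then its last run together with the letter before it is a marker $y_0$. As $p$ ends in $y_0$, the word $\partial_{y_0}(u)$ begins with $\partial_{y_0}(p)a$ and the word $\partial_{y_0}(v)$ begins with $\partial_{y_0}(p)b$. By (\ref{shrink}), $\partial_{y_0}(p)$ is shorter than $p$, so the inductive hypothesis supplies $y_1,\dots,y_t$.

\par By the choice of our sequence, $(y_0,\dots,y_t) = (z_i,\dots,z_{i+t})$ for some $i$. For each $j$, let $\theta_j$ be the endomorphism of $\Sigma^*$ given by $a \mapsto z_ja$ and $b \mapsto z_jb$. Write $z_j = cd^m$. In $\theta_j(w)$, a letter $c$ which is followed by $d$ must be the first letter of one of the blocks $z_ja$ or $z_jb$, because every block begins with $c$. The marked occurrences are therefore exactly these blocks, and $\partial_j\theta_j(w) = w$.

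\par Let $\theta = \theta_0\theta_1 \cdots \theta_{i-1}$. Then $\theta(w)^{(i)} = w$ for every $w$, so (\ref{separate}) says that
\[ \beta_{i+t}\big(\theta(u)^{(i+t)}\big) \neq \beta_{i+t}\big(\theta(v)^{(i+t)}\big). \]
Hence $\theta(u) \not\sim_0 \theta(v)$. The identity fails when $a$ and $b$ are sent to the classes of $\theta(a)$ and $\theta(b)$, which is a contradiction.
\end{proof}

\section{Uniform Growth}
We now bound $\gamma_{\cS}(k,N)$. The $k$ elements may be represented by words of any length, so there is no bound on the number of stages which are relevant. We show that each element can only cause variation in a short range of stages. The first lemma deals with short words.

\begin{lem} \label{short}
For all $j \geq 0$ and $M \geq 1$, the words of length at most $M$ lie in at most $7M^4$ classes of $\sim_j$.
\end{lem}
\begin{proof}
We use induction on $M$, for all $j$ at once. Let $L = l(z_j)$, $\mu = \min(L,M)$ and $M' = \lfloor (M-1)/L \rfloor$. By (\ref{recursion}), the class of $w$ is determined by $\beta_j(w)$ and the $\sim_{j+1}$-class of $\partial_j(w)$. The flat words of length at most $M$ therefore lie in at most $2\mu+1$ classes. For the others there are at most $4\mu^2$ boundaries, and $l(\partial_j(w)) \leq M'$ by (\ref{shrink}).

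\par If $M' = 0$, there are at most $4M^2+2M+1 \leq 7M^4$ classes. Otherwise $2 \leq L \leq M-1$ and $1 \leq M' < M$, so by induction the number of classes is at most
\[ 2L+1+4L^2 \cdot 7\left(\frac{M-1}{L}\right)^4 \leq 2M+7(M-1)^4 \leq 7M^4. \qedhere \]
\end{proof}

Next we show that joining two words creates at most two new letters at any stage, however late.

\begin{lem} \label{junction}
Let $g_1,\dots,g_r \in \Sigma^*$ and $j \geq 0$. Then
\[ (g_1g_2 \cdots g_r)^{(j)} = g_1^{(j)}J_1\,g_2^{(j)}J_2 \cdots J_{r-1}\,g_r^{(j)} \]
for some words $J_1,\dots,J_{r-1}$ of length at most $2$.
\end{lem}
\begin{proof}
By induction on $r$ it suffices to treat $r = 2$, which we do by induction on $j$. The case $j = 0$ is clear. Suppose that $(g_1g_2)^{(j)} = xJy$, where $x = g_1^{(j)}$, $y = g_2^{(j)}$ and $l(J) \leq 2$.

\par All marked occurrences for $z_j$ have the same length. Hence those which lie neither inside $x$ nor inside $y$ come after those inside $x$ and before those inside $y$. Each of them spans a gap between the end of $x$ and the start of $y$. There are at most three such gaps, and they are consecutive. The sets of gaps spanned by different marked occurrences are disjoint intervals of size at least two, and at most two such intervals can meet an interval of size three. Thus $\partial_j(xJy) = \partial_j(x)J'\partial_j(y)$ with $l(J') \leq 2$.
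\end{proof}

Define the \emph{height} of $g \in \Sigma^*$ to be the least $h$ such that $g^{(h)}$ is flat. This exists by (\ref{shrink}). Then $g^{(j)}$ is not flat for $j < h$, and is empty for $j > h$.

\begin{lem} \label{top}
Let $X \subseteq \Sigma^*$ be a finite set of words of height at most $h$, of which $m \geq 1$ have height exactly $h$. As $w$ ranges over the products of at most $N$ words from $X$, including the empty product, the words $w^{(h)}$ lie in at most $(4N)^{8m}$ classes of $\sim_h$.
\end{lem}
\begin{proof}
By (\ref{recursion}), the class of $w^{(h)}$ is determined by $\beta_h(w^{(h)})$ and the $\sim_{h+1}$-class of $w^{(h+1)}$.

\par For every $g \in X$ the word $g^{(h+1)}$ is empty. So $l(w^{(h+1)}) \leq 2N$ by Lemma~\ref{junction}, and by Lemma~\ref{short} there are at most $112N^4$ possibilities for the class of $w^{(h+1)}$.

\par Again by Lemma~\ref{junction}, $w^{(h)}$ is made up of at most $N$ flat words $g^{(h)}$, with $g \in X$, and fewer than $2N$ further letters. Each non-empty one of these flat words lies within a single run, and comes from one of the $m$ words of height $h$. Let $\ell_1,\dots,\ell_m$ be the lengths of $g^{(h)}$ for these $m$ words $g$. Every run of $w^{(h)}$ then has length
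\[ n_1\ell_1 + \dots + n_m\ell_m + n_0, \qquad 0 \leq n_1,\dots,n_m \leq N, \quad 0 \leq n_0 < 2N. \]
There are at most $R = (2N)^{m+1}$ such numbers. So $\beta_h(w^{(h)})$ takes at most $4R^2+2R+1 \leq 7R^2$ values.

\par The number of classes is therefore at most
\[ 784N^4(2N)^{2m+2} \leq (4N)^{2m+6} \leq (4N)^{8m}. \qedhere \]
\end{proof}

\begin{thm} \label{growth}
For all $k,N \in \N$ we have $\gamma_{\cS}(k,N) \leq (8kN)^{16k}$.
\end{thm}
\begin{proof}
Let $X \subseteq \Sigma^*$ be non-empty with at most $k$ elements. Let $h_1 < \dots < h_s$ be the heights which occur in $X$, and let $m_t$ be the number of words in $X$ of height $h_t$. Thus $s \leq k$ and $m_1+\dots+m_s \leq k$.

\par Consider a product $w = g_1 \cdots g_r$ with $g_1,\dots,g_r \in X$ and $1 \leq r \leq N$. For $1 \leq t \leq s$, let $p_t$ be the product of the longest initial segment of $g_1,\dots,g_r$ whose terms all have height at most $h_t$. Let $q_t$ be the product of the longest such final segment. Either may be empty. We associate to the product a \emph{record}, consisting of $g_1$, $g_r$ and, for each $t$, the following.
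\begin{enumerate}[(i)]
\item The $\sim_{h_t}$-classes of $p_t^{(h_t)}$ and $q_t^{(h_t)}$.
\item Whether some $g_i$ has height greater than $h_t$. If so, we also record the first such term $x_t$, the last such term $y_t$, and the words $J_t$ and $K_t$ of length at most $2$, given by Lemma~\ref{junction}, for which
\[ (p_tx_t)^{(h_t)} = p_t^{(h_t)}J_t\,x_t^{(h_t)}, \qquad (y_tq_t)^{(h_t)} = y_t^{(h_t)}K_t\,q_t^{(h_t)}. \]
\end{enumerate}

\par We claim that the record determines $\beta_j(w^{(j)})$ for every $j \geq 0$. First suppose that $j < h_1$. By Lemma~\ref{junction}, $g_1^{(j)}$ is a prefix and $g_r^{(j)}$ is a suffix of $w^{(j)}$. Neither is flat. So $w^{(j)}$ is not flat, and its first and last runs are determined by $g_1$ and $g_r$.

\par Now suppose that $j \geq h_1$, and let $t$ be greatest with $h_t \leq j$. If no $g_i$ has height greater than $h_t$, then $p_t = w$. The record then contains the $\sim_{h_t}$-class of $w^{(h_t)}$, which determines $\beta_j(w^{(j)})$ by (\ref{levels}).

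\par Otherwise $t < s$, and $x_t$ and $y_t$ have height at least $h_{t+1} > j$. Since $\sim_{h_t}$ is a congruence, (i) and (ii) determine the $\sim_{h_t}$-classes of $(p_tx_t)^{(h_t)}$ and $(y_tq_t)^{(h_t)}$. By (\ref{levels}), they determine
\[ \beta_j\big((p_tx_t)^{(j)}\big) \quad \text{and} \quad \beta_j\big((y_tq_t)^{(j)}\big). \]
By Lemma~\ref{junction}, $(p_tx_t)^{(j)}$ is a prefix of $w^{(j)}$, and it is not flat because it ends in $x_t^{(j)}$. Similarly, $(y_tq_t)^{(j)}$ is a suffix of $w^{(j)}$ which is not flat. Hence $w^{(j)}$ is not flat, and $\beta_j(w^{(j)})$ consists of the first component of the first displayed boundary and the second component of the second. This proves the claim.

\par By (\ref{levels}) with $i = 0$, products with the same record are equal in $\cS$, so it remains to count the records. We apply Lemma~\ref{top} to the words of $X$ of height at most $h_t$, and find that there are at most $(4N)^{16m_t}$ possibilities for (i). There are seven words of length at most $2$, so there are at most $(7k)^2+1 \leq (8k)^2$ possibilities for (ii). The number of records is therefore at most
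\[ k^2\prod_{t=1}^s (8k)^2(4N)^{16m_t} \leq k^2(8k)^{2k}(4N)^{16k} \leq (8kN)^{16k}. \qedhere \]
\end{proof}

Combining Theorems~\ref{noidentity} and \ref{growth} gives our main result.

\begin{thm} \label{main}
There is a two-generated residually finite monoid $\cS$ of uniform polynomial growth, with $d_{\cS}(k) \leq 16k$ for all $k$, which generates the variety of all semigroups.
\end{thm}

By Lemma~\ref{tropical}, we have $d_{\cS}(k) < d_{UT_n(\T)}(k)$ for all $k \geq 2$ and $n \geq 33$. So the identities of these tropical matrix semigroups cannot be deduced from upper bounds on their degrees of growth.

\begin{cor}
There is a two-generated residually finite $512$-collapsing monoid which satisfies no semigroup identity.
\end{cor}
\begin{proof}
By Theorem~\ref{growth}, $\gamma_{\cS}(2,512) \leq (2^{13})^{32} < 2^{512}$. So for any $x_1,x_2 \in \cS$, two distinct words of length $512$ take the same value at $(x_1,x_2)$.
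\end{proof}

The same phenomenon occurs among tropical matrices. The identities of $UT_n(\T)$ depend on $n$, and the next corollary shows that this dependence cannot be replaced by a dependence on uniform growth.

\begin{cor}
For every semigroup identity there are $n \in \N$ and a two-generated subsemigroup $T$ of $UT_n(\T)$ which does not satisfy it, and for which $\gamma_T(k,N) \leq (8kN)^{17k}$ for all $k,N \in \N$.
\end{cor}
\begin{proof}
We may assume that the identity is over $\Sigma$. By the proof of Theorem~\ref{noidentity}, it has a consequence $u = v$ with $u,v \in \Sigma^+$ and $u \not\sim_0 v$. Let $L = \max(l(u),l(v))$ and write $[w]$ for the $\sim_0$-class of $w$. Let $Q$ be the finite set of pairs $([w],l(w))$ with $l(w) \leq L$, listed in order of non-decreasing second coordinate, and let $n = |Q|$.

\par For $x \in \Sigma^+$, define a matrix $\mu(x)$ with rows and columns indexed by $Q$ as follows. If $l(wx) \leq L$, its entry in row $([w],l(w))$ and column $([wx],l(wx))$ is $0$. All other entries are $-\infty$. Since $\sim_0$ is a congruence, this defines a morphism $\mu \colon \Sigma^+ \to UT_n(\T)$. Let $T$ be its image. The row belonging to the empty word shows that $\mu(u) \neq \mu(v)$.

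\par The matrix $\mu(x)$ depends only on $[x]$ and $l(x)$. A product of at most $N$ words from a set of $k$ has one of at most $(N+1)^k$ lengths. Hence $\gamma_T(k,N) \leq (N+1)^k\gamma_{\cS}(k,N) \leq (8kN)^{17k}$.
\end{proof}

\section{Slow Growth}
In this section we show that the degree in Theorem~\ref{main} has the right order. We use a family of relations for which a common consequence can be found by multiplying polynomials.

\begin{lem} \label{common}
Let $S$ be a semigroup and $M \geq 2$. Suppose that for all $x,y \in S$, two of the products $x^iyx^j$ with $0 \leq i,j < M$ coincide. Then $S$ satisfies a semigroup identity, which depends only on $M$.
\end{lem}
\begin{proof}
Let $P$ be the set of non-zero polynomials $\lambda+\nu t$ with $\lambda,\nu \in \mathbb{Z}$ and $|\lambda|,|\nu| < M$. Let $r = |P|$, and let $F$ be the product of the elements of $P$. Then $F \neq 0$, and for each $f \in P$ the quotient $F/f$ is an integer polynomial of degree less than $r$. Choose $B \in \N$ such that, for each $f \in P$, the absolute values of the coefficients of $F/f$ sum to at most $B$.

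\par For a polynomial $E = e_0+e_1t+\dots+e_rt^r$ with non-negative integer coefficients, put
\[ w_E = a^{e_0}ba^{e_1}b \cdots ba^{e_r}. \]
Let $E_0 = (B+1)M(1+t+\dots+t^r)$. We show that $S$ satisfies $w_{E_0} = w_{E_0+F}$. The two sides are distinct because $F \neq 0$.

\par Let $x,y \in S$, and choose $(i,j) \neq (i',j')$ in the given range with $x^iyx^j = x^{i'}yx^{j'}$. Then $f = (i'-i)+(j'-j)t$ belongs to $P$. Suppose that $e_0,\dots,e_r \geq M$ and $0 \leq s < r$. The relation can be applied in either direction at the $(s+1)$th occurrence of $y$ in $w_E(x,y)$, which gives
\[ w_E(x,y) = w_{E \pm t^sf}(x,y). \]
Now $F$ is a sum of at most $B$ polynomials of the form $\pm t^sf$ with $0 \leq s < r$. Add them to $E_0$ one at a time. Each changes every coefficient by less than $M$, so all coefficients remain at least $M$ throughout. Hence $w_{E_0}(x,y) = w_{E_0+F}(x,y)$.
\end{proof}

\begin{thm} \label{slow}
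Let $S$ be a semigroup. If $\gamma_S(k,2kq) < q^{2k-2}$ for some integers $k,q \geq 2$, then $S$ satisfies a semigroup identity, which depends only on $k$ and $q$. In particular, $S$ satisfies an identity if $d_S(k) < 2k-2$ for some $k \geq 2$.
\end{thm}
\begin{proof}
Let $M = q^{k-1}$ and $x,y \in S$. By writing $i$ and $j$ in base $q$, we see that each $x^iyx^j$ with $0 \leq i,j < M$ is a product of at most $2(k-1)(q-1)+1 \leq 2kq$ factors taken from the $k$ elements
\[ y,\ x,\ x^q,\ \dots,\ x^{q^{k-2}}. \]
There are $q^{2k-2}$ pairs $(i,j)$, so two of these products coincide and Lemma~\ref{common} applies. If $d_S(k) < 2k-2$, then the hypothesis holds for all large $q$.
\end{proof}

\begin{cor}
For $k \geq 2$, let $\delta(k)$ be the infimum of $d_S(k)$ over all semigroups $S$ which satisfy no semigroup identity. Then
\[ 2k-2 \leq \delta(k) \leq 16k. \]
\end{cor}
\begin{proof}
The lower bound is Theorem~\ref{slow} and the upper bound is Theorem~\ref{main}.
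\end{proof}

We do not know whether $\delta(k)/k$ tends to $2$.

\end{document}
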